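\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\bu}{\bullet}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\F}{\mathrm F}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

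\begin{document}
\title{Feynman propagators and Hadamard states from a frequency cutoff in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of G\'erard and Wrochna on the massive
Klein--Gordon equation. The first is the Hadamard property of the \emph{in} and
\emph{out} states on asymptotically static spacetimes. The second concerns the
Feynman problem on asymptotically Minkowski spacetimes, and we obtain it in its
strong form: the operator is invertible and its inverse has the Feynman wave
front set. Both follow from commuting the operator with a smoothed step
function of $D_t$. The Cauchy evolution is never diagonalized, and no
compactness argument is needed.
\end{abstract}
\maketitle

\section{Introduction \& summary}

\subsection{Hadamard property of the in/out states}\label{ss:1.1}
A Klein--Gordon field on a spacetime that becomes static at early and late
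times has two natural vacua and a natural Feynman propagator. These objects are
defined at infinite times, but their use in Quantum Field Theory depends on
their singularities at finite times. G\'erard and Wrochna \cite{GW} determined
these singularities in two theorems, which we reprove here by an elementary
method.

Let $(\Sigma,h_{\rm ref})$ be a $d$-dimensional manifold of bounded geometry,
with Sobolev spaces $H^s$, and put $\cE^m=H^{m+1}\oplus H^m$. We write
$\bu\in\{\out,\inn\}$, with $\infty_\out=+\infty$ and $\infty_\inn=-\infty$.
On $M=\rr\times\Sigma$ consider a metric $g=-dt^2+h_t$ and a real potential
$V$. The tensors $h_t$, $h_t^{-1}$, $V$ are bounded with all derivatives,
locally uniformly in $t$. Then
\[
P=-\Box_g+V=\p_t^2+r(t)\p_t+a(t),\qquad
r=|h_t|^{-\frac12}\p_t|h_t|^{\frac12},\quad a=-\Delta_{h_t}+V.
\]
We assume that there are $\delta,m_0>0$ and uniformly elliptic selfadjoint
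operators $a_\bu\geq m_0^2$ such that, for all $j\geq0$ and $s\in\rr$, as
$t\to\infty_\bu$,
\begin{equation}\tag{td}
\|\p_t^j(a(t)-a_\bu)\|_{H^{s+2}\to H^s}=O(|t|^{-\delta-j}),\qquad
\|\p_t^jr(t)\|_{H^s\to H^s}=O(|t|^{-1-\delta-j}).
\end{equation}
These bounds follow from the symbol estimates assumed in \cite{GW}. As limits
of $a(t)$, the $a_\bu$ are differential operators.

Let $\cU_P(t,s)$ be the evolution of the Cauchy data
$\varrho_tu=(u(t),D_tu(t))$, where $D_t=-\ii\p_t$. Let $\pi_0(f_0,f_1)=f_0$ and
$\pi_1^*f=(0,f)$. The vacuum of a static operator $\p_t^2+a$, $a>0$, is given
by the projections
\[
c^\pm(a)=\frac12\begin{pmatrix}1&\pm a^{-\frac12}\\ \pm a^{\frac12}&1\end{pmatrix}.
\]
We denote by $G_\pm$ the retarded/advanced propagators and set $G=G_+-G_-$.
Let $\cN^\pm$ be the part of the characteristic set $\cN$ on which the variable
$\tau$ dual to $t$ satisfies $\pm\tau>0$. With $\Phi_s$ the Hamilton flow of
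the principal symbol, and $\diag$ the diagonal of $(T^*M\setminus o)^2$, set
\[
\cC^\pm=\{(\Phi_sX,X):X\in\cN^\pm,\ s\in\rr\},\qquad
\cC_\F=\diag\cup\{(\Phi_sX,X):X\in\cN,\ s\leq0\}.
\]

\begin{theorem}\label{thm1}
Assume $\rm(td)$. The limits
\[
c^\pm_{P,\bu}=\lim_{t\to\infty_\bu}\cU_P(0,t)\,c^\pm(a_\bu)\,\cU_P(t,0)
\]
exist in the norm of $B(\cE^m)$ for every $m$, and are complementary
projections. The operators with time kernels
$\Lambda^\pm_\bu(t,s)=\pm\pi_0\cU_P(t,0)c^\pm_{P,\bu}\cU_P(0,s)\pi_1^*$ are
two-point functions of a Hadamard state:
\begin{equation}\label{eq:had}
P\Lambda_\bu^\pm=\Lambda_\bu^\pm P=0,\qquad
\Lambda_\bu^+-\Lambda_\bu^-=\ii G,\qquad \Lambda_\bu^\pm\geq0,\qquad
\WF'(\Lambda_\bu^\pm)=\cC^\pm.
\end{equation}
\end{theorem}

\subsection{The Feynman problem on asymptotically Minkowski spacetimes}
Now let $M=\rr^{1+d}$, with coordinates $y=(y^0,\mathbf y)$ and Minkowski
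metric $\eta$. Write $f\in S^\rho$ if
$\p^\alpha f=O(\langle y\rangle^{\rho-|\alpha|})$ for all $\alpha$. A time
function is a smooth function with timelike gradient. We assume
\begin{equation}\tag{aM}
\begin{array}{l}
g-\eta\in S^{-\delta}\text{ and }V-m_0^2\in S^{-\delta},\text{ with }
\delta>1,\ m_0>0,\\[1mm]
(M,g)\text{ is globally hyperbolic},\\[1mm]
\text{there is a time function }\tilde t\text{ with }
\tilde t-y^0\in S^{1-\epsilon},\ \epsilon>0.
\end{array}
\end{equation}
One can arrange that $\tilde t-y^0\in C_c^\infty(M)$ and
$\tilde t^{-1}(0)=\{y^0=0\}$, see Lemma \ref{lem:geo}. Let $\phi_t$ be the flow
of $\nu=\nabla\tilde t/g(\nabla\tilde t,\nabla\tilde t)$ and let
$\chi(t,x)=\phi_t(0,x)$. The Cauchy data are now
$\varrho_tu=(u,-\ii\p_nu)|_{\tilde t=t}$, with $n$ the future unit normal. For
$t=0$ and for large $|t|$ we regard them as functions of $\mathbf y$. For
$m\in\rr$ and $\gamma>\frac12$, let
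\begin{align*}
\cY^m&=\{v:\ \chi^*v\in\langle t\rangle^{-\gamma}L^2(\rr;H^m)\},\\
\cX^m&=\{u:\ \chi^*u\in C^0(\rr;H^{m+1})\cap C^1(\rr;H^m),\ Pu\in\cY^m\},
\end{align*}
with $\|u\|_{\cX^m}^2=\|\varrho_0u\|_{\cE^m}^2+\|Pu\|_{\cY^m}^2$. Let
$\cU_\free$ be the evolution of $\p_t^2-\Delta+m_0^2$, and
$c^\pm_\free=c^\pm(-\Delta+m_0^2)$. Define
\begin{gather*}
\varrho_\bu u=\lim_{t\to\infty_\bu}\cU_\free(0,t)\varrho_tu,\qquad
W_\bu^{-1}=\slim_{t\to\infty_\bu}\cU_\free(0,t)\cU_P(t,0),\\
\cX^m_\F=\{u\in\cX^m:\ c^-_\free\varrho_\out u+c^+_\free\varrho_\inn u=0\}.
\end{gather*}

\begin{theorem}\label{thm2}
Assume $\rm(aM)$ and let $m\in\rr$. The above limits exist, and the operators
\[
P:\cX^m_\F\to\cY^m,\qquad
c^-_\free W_\out^{-1}+c^+_\free W_\inn^{-1}:\cE^m\to\cE^m
\]
are boundedly invertible. The inverse $G_\F$ of the first one satisfies
$\WF'(G_\F)=\cC_\F$.
\end{theorem}

The main result of \cite{GW}, Thm.~1.2 there, says that the first operator is
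Fredholm, that its index is that of the second and does not depend on $m$, and
that it has a parametrix with wave front set $\cC_\F$ and compact, smooth
remainders. Thm.~\ref{thm2} contains all of this, with both indices and both
remainders equal to zero.\footnote{We have corrected the evident misprints in
the introduction of \cite{GW}: the exponents in $c^\pm(a)$, the signs of $G$
and $\Lambda^\pm$, and the order of $C^0$ and $C^1$ in $\cX^m$. Our
$\varrho_\bu$ and $W_\bu$ are those of \cite[Sect.~7]{GW}, the limits being
strong.}

Invertibility is already known, from Vasy \cite{V} and, in the present spaces,
from G\'erard and Wrochna \cite{GW2}. The proofs in \cite{GW,GW2} diagonalize
the evolution to infinite order. This takes time-dependent pseudodifferential
calculi, Seeley's theorem in these calculi, and a Riccati equation solved with
decaying remainders; the Fredholm property then comes from weighted estimates.
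The proof in \cite{V}, and the extensions to other geometries and potentials in
\cite{MV,BDG}, rest on microlocal estimates at infinity. Derezi\'nski and
Siemssen \cite{DS} construct the Feynman inverse by Krein space arguments,
which work at low regularity and do not by themselves give its wave front set.

\subsection{Outline of proofs}
In both settings $P$ reduces to an operator $L=\p_t^2+A(t)$. Let
$\Theta=\theta(D_t)$, where $\theta$ is a smooth function that steps from $0$
to $1$ inside the mass gap, and let $Uf$ be the solution of $Lu=0$ with Cauchy
data $f$.

The kernel of $\Theta$ has a simple pole at $t=s$. In the commutator
$[A,\Theta]$ this pole is cancelled by $A(t)-A(s)$, so the commutator is
smoothing in time. For solutions, regularity in time implies regularity in
space. Hence $R=L\Theta U$ is smoothing, and it is integrable in $t$ because
$\p_tA$ is. At both ends $\Theta$ acts as the vacuum projection. Duhamel's
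formula then gives the exact identities
\begin{equation}\label{eq:key}
Uc^+_\out=\Theta U-G_-R,\qquad Uc^+_\inn=\Theta U-G_+R,
\end{equation}
where $c^+_\bu$ are the in/out projections of $L$. The Hadamard property is
read off from the support of $\theta$. Since the same $\Theta$ appears in both
identities, $c^+_\out-c^+_\inn$ is smoothing. Together with the positivity of
the charge, this solves the Feynman problem in every Sobolev space.

To our knowledge this use of \eqref{eq:key} is new; the surrounding steps are
not. The reduction to $L$ follows \cite{GW,GW2}. The complementarity of the
in and out subspaces in the charge space is due to \cite{DS}; see
\cite[App.~A]{DG} for its relation to Kato's pairs of projections. Upgrading a
one-sided bound on $\WF'(\Lambda^\pm)$ to an equality is a standard argument,
cf.\ \cite{SVW}. The closest idea we know of is that of Contini and Strohmaier
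\cite{CS}, who propagate the positive frequency condition over finite times by
splitting a solution with a microlocal partition of unity. Filters in time
adapted to a spectral gap are also familiar from quasi-adiabatic continuation
\cite{HW}.

\subsection{Plan of the paper}
Sect.~\ref{s2} introduces $L$ and lists the results we quote. The identities
\eqref{eq:key} are proved in Sect.~\ref{s3}, and Thm.~\ref{thm1} in
Sect.~\ref{s4}. Sect.~\ref{s5} solves the Feynman problem for $L$, and
Sect.~\ref{s6} deduces Thm.~\ref{thm2}. The appendix contains the energy
estimate and the bounds on $\chi$.

\section{Preliminaries}\label{s2}

\subsection{Model Klein--Gordon operator}
We put $\cE^\infty=\bigcap_m\cE^m$, and call an operator \emph{smoothing} if it
is bounded from $\cE^{-N}$ to $\cE^N$ for all $N$. A second order differential
operator $A$ on $\Sigma$ is \emph{admissible} if it is formally selfadjoint on
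$L^2(\Sigma,h_{\rm ref})$, its coefficients are bounded with all derivatives,
and its principal symbol is at least $C|\xi|^2$, $C>0$. By elliptic theory on
manifolds of bounded geometry \cite{Sh}, such an $A$ is selfadjoint on $H^2$
and bounded below. If moreover $A\geq C>0$, then $A:H^{s+2}\to H^s$ is an
isomorphism for all $s$, and $(\varphi|A\varphi)$ is equivalent to
$\|\varphi\|_{H^1}^2$. By interpolation, the powers of $A$ then generate the
scale $H^s$.

We study $L=\p_t^2+A(t)$, where $A(t)$ is a smooth family of admissible
operators such that
\begin{equation}\tag{M}
\begin{array}{l}
\int_\rr\|\p_t^jA(t)\|_{H^{s+2}\to H^s}\,dt<\infty
\text{ for all }j\geq1,\ s\in\rr,\\[1mm]
\text{the limits }A_\bu=\lim_{t\to\infty_\bu}A(t)
\text{ are admissible, and }A_\bu\geq m_0^2>0.
\end{array}
\end{equation}
Hypothesis (M) is in force for $L$ throughout. It implies that $\p_t^jA(t)$ is
bounded and tends to $0$ at infinity for $j\geq1$, and that $A(t)$ is norm
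continuous on the compact interval $[-\infty,+\infty]$. We can therefore choose
$\beta\in C_c^\infty(\rr;\rr)$ such that
\[
B(t)=A(t)+\beta(t)\geq C>0\quad\text{for all }t.
\]
Then $B(t)^{-1}$ and all its $t$-derivatives are uniformly bounded from $H^s$
to $H^{s+2}$.

\subsection{Cauchy evolution}
The operator $L$ is normally hyperbolic for a globally hyperbolic metric, so
data in $C_c^\infty$ have smooth, spatially compact solutions. The evolution
$\cU(t,s)$ of $\varrho_tu=(u(t),D_tu(t))$ satisfies
\[
D_t\cU(t,s)=\cH(t)\cU(t,s),\qquad
\cH(t)=\begin{pmatrix}0&1\\A(t)&0\end{pmatrix},
\]
and preserves the charge $q(f,f')=(f_0|f_1')+(f_1|f_0')$, which is a perfect
pairing on $\cE^{-1/2}$. The norms
\[
|f|_{m,\bu}^2=\|A_\bu^{(m+1)/2}f_0\|^2+\|A_\bu^{m/2}f_1\|^2
\]
are equivalent to those of $\cE^m$. For them the limit $\cH_\bu$ of $\cH(t)$ is
selfadjoint, its spectrum avoids $(-m_0,m_0)$, and $c^\pm(A_\bu)$ are its
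spectral projections on $\rr_\pm$. With $J^0_\bu=c^+(A_\bu)-c^-(A_\bu)$ one has
\begin{equation}\label{eq:J0}
q(f,J^0_\bu f)=|f|^2_{-1/2,\bu}.
\end{equation}

\begin{lemma}\label{lem:energy}
{\rm(1)} For every $m\in\rr$, $\sup_{t,s}\|\cU(t,s)\|_{B(\cE^m)}<\infty$.

{\rm(2)} For the norm $|\cdot|_{-1/2,\bu}$, one has $\|\cU(t,s)\|\leq1+o(1)$ as
$t,s\to\infty_\bu$.
\end{lemma}

This is an energy estimate, proved in Appendix \ref{a1}. Part (2) serves only
to obtain norm convergence in Thm.~\ref{thm1}.

\subsection{Inhomogeneous Cauchy problem}
Set
\[
(Uf)(t)=\pi_0\cU(t,0)f,\qquad U^\dagger v=\int_\rr\cU(0,s)\pi_1^*v(s)\,ds,
\]
so that $(v|Uf)_{L^2(M)}=q(U^\dagger v,f)$. For $v\in L^1(\rr;H^m)$, the
solutions of $Lu=v$ in $C^0(\rr;H^{m+1})\cap C^1(\rr;H^m)$ are given by
Duhamel's formula
\[
\cU(0,t)\varrho_tu=\varrho_0u-\ii\int_0^t\cU(0,s)\pi_1^*v(s)\,ds.
\]
By Lemma \ref{lem:energy} the left side has limits $u_\bu\in\cE^m$ as
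$t\to\infty_\bu$. Either limit can be prescribed freely, and
\begin{equation}\label{eq:duh}
u_\out-u_\inn=-\ii U^\dagger v,\qquad u=Uu_\out+G_-v=Uu_\inn+G_+v.
\end{equation}
Here $G_\pm v(t)=-\ii\pi_0\int_{\mp\infty}^t\cU(t,s)\pi_1^*v(s)\,ds$ are the
retarded/advanced propagators. Note that $\ii G=UU^\dagger$.

\subsection{Wave front sets}
We quote two classical results. First, for a normally hyperbolic operator on a
globally hyperbolic spacetime \cite[Thm.~6.5.3 and Sect.~6.6]{DH}, see also
\cite{R},
\begin{equation}\label{eq:DH}
\WF'(G)=\cC^+\cup\cC^-,\qquad
\WF'(G_\pm)=\diag\cup\big((\cC^+\cup\cC^-)\cap\{\pm(t-t')>0\}\big).
\end{equation}
Second, the covectors in the wave front set of a tempered distribution lie in
the limit cone at infinity of the support of its Fourier transform
\cite[Lemma 8.1.7]{H}.

We also use the following observation. Since $U:\cE^\infty\to C^\infty(M)$ is
continuous, $U^\dagger$ maps compactly supported distributions continuously to
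$\bigcup_m\cE^m$. Hence
\begin{equation}\label{eq:smooth}
\text{if }T:\cE^{-N}\to C^\infty(M)\text{ is continuous for all }N,
\text{ then }TU^\dagger\text{ has a smooth kernel.}
\end{equation}

\section{Frequency cutoff in time}\label{s3}

Fix $\theta\in C^\infty(\rr)$ with $\theta=0$ on $(-\infty,-m_0]$ and
$\theta=1$ on $[m_0,+\infty)$. The operator $\Theta=\theta(D_t)$ is convolution
with the inverse Fourier transform $\check\theta$. Since
$\theta'\in C_c^\infty$,
\[
\kappa(s)=s\,\check\theta(s)\quad\text{is a Schwartz function.}
\]
The inverse Fourier transform $k$ of $(1+\tau^2)^{-1}\theta(\tau)$ is
continuous and rapidly decreasing, and
\begin{equation}\label{eq:Theta}
\Theta u=k*(1+D_t^2)u.
\end{equation}
Thus $\Theta$ acts on Banach space valued functions that are bounded with two
derivatives. For $f\in\cE^m$, the function $\p_t^jUf$ is bounded in
$H^{m+1-j}$, by Lemma \ref{lem:energy} and the equation. So $\Theta Uf$ is well
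defined, and $\p_t^j\Theta Uf$ is bounded in $H^{m-1-j}$.

\subsection{The commutator}

\begin{lemma}\label{lem:comm}
The operator $R=L\Theta U$ satisfies, for all $j,N\in\mathbb N$,
\[
\int_\rr\|\p_t^jRf(t)\|_{H^N}\,dt\leq C_{j,N}\|f\|_{\cE^{-N}}.
\]
\end{lemma}

\begin{proof}
By density we may take $f\in\cE^\infty$. Let $u=Uf$. As $Lu=0$ and $\Theta$
commutes with $\p_t^2$, we have $Rf=[A,\Theta]u$. That is,
\begin{equation}\label{eq:K}
Rf(t)=\int_\rr K(t,s)u(s)\,ds,\qquad
K(t,s)=\kappa(t-s)\int_0^1(\p_tA)\big(s+\sigma(t-s)\big)\,d\sigma.
\end{equation}
Say that a smooth operator-valued kernel has \emph{order} $n$ if each of its
$(t,s)$-derivatives is integrable over $\rr^2$ in the norm of $B(H^{p+n},H^p)$,
for all $p$. The kernel $K$ has order $2$. Indeed, in the variables
$(s,t-s)$, the integral of the norm of any derivative is bounded by a finite
sum of products $\|\kappa^{(i)}\|_{L^1}\|\p_t^lA\|_{L^1}$ with $l\geq1$.

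Now write $Lu=0$ as $u=B^{-1}(\beta-\p_s^2)u$, insert this in \eqref{eq:K}, and
integrate by parts twice in $s$. There are no boundary terms, since the
derivatives of $u$ are bounded. The kernel $K$ is replaced by
\[
(\beta(s)-\p_s^2)\big(K(t,s)B(s)^{-1}\big),
\]
whose order is lower by $2$. Repeating the step, we can represent $Rf$ with a
kernel of order $-2N$. The lemma follows, because
$\sup_s\|u(s)\|_{H^{-N}}\leq C\|f\|_{\cE^{-N}}$.
\end{proof}

\subsection{Scattering data of the cut-off solution}

\begin{proposition}\label{prop:key}
The strong limits
\[
c^\pm_\bu=\slim_{t\to\infty_\bu}\cU(0,t)c^\pm(A_\bu)\cU(t,0)
\]
exist on every $\cE^m$, and the identities \eqref{eq:key} hold. Moreover
$c^+_\out-c^+_\inn=-\ii U^\dagger R$ is smoothing.
\end{proposition}

\begin{proof}
Let $f\in\cE^\infty$, $w=\Theta Uf$ and $\psi(t)=\cU(t,0)f$. By Lemma
\ref{lem:comm}, $Lw=Rf$ is integrable in every $H^m$, so the limits $w_\bu$
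exist in every $\cE^m$. We identify them. We have $\varrho_tw=(\Theta\psi)(t)$
and $D_t^2\psi=(\cH^2-\ii\p_t\cH)\psi$, so by \eqref{eq:Theta}
\[
\varrho_tw=\Pi(t)\psi(t),\qquad
\Pi(t)=\int_\rr k(s)\,(1+\cH^2-\ii\p_t\cH)(t-s)\,\cU(t-s,t)\,ds.
\]
Fix $s$ and let $t\to\infty_\bu$. In the norm of $B(\cE^{m+1},\cE^m)$, for any
$m$, we have $\cH(t-s)\to\cH_\bu$, $\p_t\cH(t-s)\to0$, and
\[
\cU(t-s,t)-e^{-\ii s\cH_\bu}
=\ii\int_t^{t-s}e^{\ii(t-s-\sigma)\cH_\bu}(\cH(\sigma)-\cH_\bu)\,
\cU(\sigma,t)\,d\sigma\to0.
\]
By dominated convergence, in the norm of $B(\cE^{m+3},\cE^m)$,
\[
\Pi(t)\to\int_\rr k(s)(1+\cH_\bu^2)e^{-\ii s\cH_\bu}\,ds
=\theta(\cH_\bu)=c^+(A_\bu).
\]
Since $\psi(t)$ is bounded in $\cE^{m+3}$, it follows that
$\cU(0,t)c^+(A_\bu)\cU(t,0)f\to w_\bu$ in $\cE^m$. These operators are
uniformly bounded on $\cE^m$, so they converge strongly, and
$c^+_\bu f=w_\bu$. Formula \eqref{eq:duh} applied to $w$ gives the stated
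identities on $\cE^\infty$, and by density on every $\cE^m$. Finally,
$U^\dagger R$ is smoothing by Lemma \ref{lem:comm}.
\end{proof}

The $c^\pm_\bu$ are complementary $q$-symmetric projections, because they are
strong limits of uniformly bounded ones. Set $J_\bu=c^+_\bu-c^-_\bu$.
Conservation of $q$, \eqref{eq:J0} and Lemma \ref{lem:energy}(1) give
\begin{equation}\label{eq:pos}
q(f,J_\bu f)=\lim_{t\to\infty_\bu}|\cU(t,0)f|^2_{-1/2,\bu}
\geq C\|f\|^2_{\cE^{-1/2}},\qquad C>0.
\end{equation}

\section{The out/in states on asymptotically static spacetimes}\label{s4}

\subsection{Hadamard property in the model case}

\begin{proposition}\label{prop:had}
The operators $\Lambda^\pm_\bu=\pm Uc^\pm_\bu U^\dagger$ satisfy
\eqref{eq:had} with $L$ in place of $P$.
\end{proposition}

\begin{proof}
We drop the subscript $\bu$. Clearly $L\Lambda^\pm=0$ and
$\Lambda^+-\Lambda^-=\ii G$. With $f=c^\pm U^\dagger v$ we have
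$(v|\Lambda^\pm v)=q(f,Jf)\geq0$. In particular $\Lambda^\pm$ is hermitian, so
$\Lambda^\pm L=0$.

By Lemma \ref{lem:comm}, $G_\pm R$ is bounded from $\cE^{-N}$ to
$C^1_b(\rr;H^N)$ for all $N$. The equation $\p_t^2G_\pm R=R-AG_\pm R$ gives the
same for all time derivatives. So \eqref{eq:key} and \eqref{eq:smooth} show
that, modulo smooth kernels,
\[
\Lambda^+\equiv\ii\Theta G,\qquad \Lambda^-\equiv-\ii(1-\Theta)G.
\]
Let $\varphi\in C_c^\infty(\Sigma)$ and $\varphi'\in C_c^\infty(M)$ be
supported in charts. The time kernel $G(t,s)$ is uniformly bounded on
$L^2(\Sigma)$, so the Schwartz kernel of $\varphi G\varphi'$ is a tempered
distribution on $\rr^{2+2d}$. Applying $\Theta$ in the variable $t$ gives the
kernel of $\varphi\Theta G\varphi'$, whose Fourier transform is therefore
supported in $\{\tau\geq-m_0\}$. For $1-\Theta$ the support is in
$\{\tau\leq m_0\}$. Hence $\pm\tau\geq0$ on $\WF'(\Lambda^\pm)$. As
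$\Lambda^\pm$ is hermitian, also $\pm\tau'\geq0$ there.

A common point of $\WF'(\Lambda^+)$ and $\WF'(\Lambda^-)$ would thus have
$\tau=\tau'=0$. The principal symbol of $L$ vanishes at both of its covectors,
since $L\Lambda^\pm=\Lambda^\pm L=0$. Both covectors would then be zero, which
is impossible. So the two sets are disjoint, and their union is
$\WF'(G)=\cC^+\cup\cC^-$. The sign of $\tau$ gives
$\WF'(\Lambda^\pm)=\cC^\pm$.
\end{proof}

\begin{lemma}\label{lem:norm}
The limits in Prop.~\ref{prop:key} exist in the norm of $B(\cE^m)$ for all $m$.
\end{lemma}

\begin{proof}
Use the Hilbert norm $|\cdot|_{-1/2,\bu}$, and write $\cU=\cU(t,s)$ with
$t,s\to\infty_\bu$. Lemma \ref{lem:energy}(2) applies to both $\cU$ and
$\cU^{-1}$, so $\cU^*\cU=1+o(1)$. By \eqref{eq:J0}, conservation of $q$ reads
$\cU^*J^0_\bu\cU=J^0_\bu$. Hence
\[
\cU^{-1}J^0_\bu\cU=(\cU^*\cU)^{-1}J^0_\bu=J^0_\bu+o(1).
\]
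Conjugating by $\cU(s,0)$, we see that $\cU(0,t)J^0_\bu\cU(t,0)$ is Cauchy in
$B(\cE^{-1/2})$. It is bounded in every $B(\cE^m)$, so by interpolation it is
Cauchy in every $B(\cE^m)$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm1}}
Let $\mu=(|h_t|/|h_{\rm ref}|)^{1/4}$, so that $\p_t\mu=\frac12r\mu$. By (td),
$\mu^{\pm1}$ are uniformly bounded on each $H^s$ and their $t$-derivatives are
$O(\langle t\rangle^{-1-\delta})$. In particular $\mu$ has limits $\mu_\bu$.
Then
\[
L=\mu P\mu^{-1}=\p_t^2+A(t),\qquad A=\mu a\mu^{-1}-\mu^{-1}(\p_t^2\mu),
\]
satisfies (M) with $A_\bu=\mu_\bu a_\bu\mu_\bu^{-1}$. The evolutions are
related by
\[
\cU_P(t,s)=Z(t)^{-1}\cU(t,s)Z(s),\qquad
Z(t)=\begin{pmatrix}\mu&0\\-\ii\p_t\mu&\mu\end{pmatrix}.
\]
Since $Z(t)\to\mu_\bu$ in $B(\cE^m)$, we have
$Z(t)c^\pm(a_\bu)Z(t)^{-1}\to c^\pm(A_\bu)$ in norm. By Lemma \ref{lem:norm},
the limits in the theorem exist in norm and equal $Z(0)^{-1}c^\pm_\bu Z(0)$.
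The operators $G$ and $\Lambda^\pm_\bu$ for $P$ are those for $L$ conjugated by
$\mu$, which is unitary between the two $L^2(M)$ spaces. So \eqref{eq:had}
follows from Prop.~\ref{prop:had}. \qed

\section{Feynman inverse for the model Klein--Gordon operator}\label{s5}

\begin{lemma}\label{lem:compl}
For every $m$ one has $\cE^m=\Ran c^+_\out\oplus\Ran c^-_\inn$. The projection
$c_\F$ onto the first summand along the second differs from $c^+_\out$ by a
smoothing operator.
\end{lemma}

\begin{proof}
Put $Q_\pm=\frac12(J_\out\pm J_\inn)$. Then
\[
Q_+=c^+_\out-c^-_\inn,\qquad Q_-=c^+_\out-c^+_\inn,\qquad Q_+^2=1-Q_-^2.
\]
By \eqref{eq:pos} and the Lax--Milgram lemma, $Q_+$ is invertible on
$\cE^{-1/2}$. By Prop.~\ref{prop:key}, $Q_-$ is smoothing. The identity
$Q_+^{-2}=1+Q_-^2+Q_-^2Q_+^{-2}Q_-^2$ then shows that $Q_+$ is invertible on
every $\cE^m$.

The two ranges span $\cE^m$, because
$f=c^+_\out Q_+^{-1}f-c^-_\inn Q_+^{-1}f$. Their intersection is trivial,
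because $Q_+$ vanishes on it. Thus $c_\F=c^+_\out Q_+^{-1}$. Finally
$c^+_\out Q_+=c^+_\out c^+_\inn=c^+_\out(1-Q_-)$, so
$c_\F-c^+_\out=c^+_\out Q_-Q_+^{-1}$ is smoothing.
\end{proof}

\begin{theorem}\label{thm:model}
For each $v\in L^1(\rr;H^m)$ there is exactly one
$u\in C^0(\rr;H^{m+1})\cap C^1(\rr;H^m)$ with
\[
Lu=v,\qquad c^-_\out u_\out=0,\qquad c^+_\inn u_\inn=0.
\]
It satisfies $\sup_t\|\varrho_tu\|_{\cE^m}\leq C\|v\|_{L^1(\rr;H^m)}$, and the
operator $G^L_\F:v\mapsto u$ has $\WF'(G^L_\F)=\cC_\F$.
\end{theorem}

\begin{proof}
By \eqref{eq:duh}, solutions correspond to decompositions
$-\ii U^\dagger v=u_\out-u_\inn$ with $u_\out\in\Ran c^+_\out$ and
$u_\inn\in\Ran c^-_\inn$. By Lemma \ref{lem:compl} there is exactly one, given
by $u_\out=-\ii c_\F U^\dagger v$. Hence
\[
G^L_\F=G_--\ii Uc_\F U^\dagger,
\]
which gives the estimate. By Lemma \ref{lem:compl} and \eqref{eq:smooth},
modulo smooth kernels,
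\[
G^L_\F\equiv G_--\ii\Lambda^+_\out=G_+-\ii\Lambda^-_\out.
\]
On $\{t>t'\}$ the kernel of $G_-$ vanishes, so there $\WF'(G^L_\F)$ coincides
with $\cC^+$ by Prop.~\ref{prop:had}. In the same way it coincides with $\cC^-$
on $\{t<t'\}$. Over $\{t=t'\}$ it is contained in $\diag$, by \eqref{eq:DH} and
because $t$ is strictly monotone along bicharacteristics. It contains $\diag$,
since $LG^L_\F=1$. As $\dot t=-2\tau$ along $\Phi_s$, the union of these three
pieces is $\cC_\F$.
\end{proof}

\begin{remark}
Thm.~\ref{thm:model} uses neither decay in space nor a short-range condition.
It therefore also provides a Feynman inverse in the setting of
Subsect.~\ref{ss:1.1}.
\end{remark}

\section{Asymptotically Minkowski spacetimes}\label{s6}

\subsection{Reduction to the model case}
We assume (aM). The next lemma is proved in Appendix \ref{a2}.

\begin{lemma}\label{lem:geo}
After modifying $\tilde t$ and translating $y^0$, we may assume that
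$\tilde t-y^0\in C_c^\infty(M)$ and $\tilde t^{-1}(0)=\{y^0=0\}$. For any such
$\tilde t$, the map $\chi$ is a diffeomorphism with the following properties.

{\rm(1)} $\chi^*g=-\ell^2dt^2+h_t$. The quantities $\ell^{\pm1}$, $h^{\pm1}$,
$\chi^*V$ are bounded with all derivatives, and their derivatives containing a
$\p_t$ are $O(\langle t\rangle^{-1-\delta})$.

{\rm(2)} For large $|t|$, $\chi(t,x)=(t,\chi_t(x))$, and the pullbacks by
$\chi_t^{\pm1}$ are uniformly bounded on each $H^s$. There are diffeomorphisms
$\chi_\bu$ with the same property such that, as $t\to\infty_\bu$,
$\chi_t^*\to\chi_\bu^*$ in $B(H^{s+1},H^s)$. Moreover $\ell\to1$,
$h_t\to\chi_\bu^*d\mathbf y^2$ and $\chi^*V\to m_0^2$, uniformly with all
derivatives.
\end{lemma}

Set $\mu=\ell^{-1/2}|h_t|^{1/4}$, $\tilde u=\mu\chi^*u$ and
$\tilde v=\ell^2\mu\chi^*v$. A direct computation shows that $Pu=v$ is
equivalent to $L\tilde u=\tilde v$, where $L=\p_t^2+A(t)$ and
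\[
A=-\mu^{-1}\circ\p_i\circ\ell^2\mu^2h^{ij}\,\p_j\circ\mu^{-1}
+\ell^2\chi^*V-\mu^{-1}(\p_t^2\mu).
\]
The operator $Z_\bu=|\det D\chi_\bu|^{1/2}\chi_\bu^*$ is unitary on
$L^2(\rr^d)$. By Lemma \ref{lem:geo}, (M) holds on $\Sigma=\rr^d$, with
\begin{equation}\label{eq:short}
A_\bu=Z_\bu(-\Delta+m_0^2)Z_\bu^{-1},\qquad
\|A(t)-A_\bu\|_{H^{s+2}\to H^s}=O(|t|^{-\delta})\ \text{ as }t\to\infty_\bu.
\end{equation}
For large $|t|$, and for $t=0$ with $\chi_0=\mathrm{id}$, the Cauchy data for
$L$ and for $P$ are related by
\[
\varrho_t\tilde u=Z(t)\varrho_tu,\qquad
Z(t)=\begin{pmatrix}\mu&0\\-\ii\p_t\mu&\ell\mu\end{pmatrix}\chi_t^*.
\]
The operators $Z(t)^{\pm1}$ are uniformly bounded on each $\cE^m$, and
$Z(t)\to Z_\bu$ in $B(\cE^{m+1},\cE^m)$.

\subsection{Wave operators}

\begin{lemma}\label{lem:wave}
The limits
$\Omega_\bu=\slim_{t\to\infty_\bu}\cU_\free(0,t)Z(t)^{-1}\cU(t,0)$ exist and
are invertible on every $\cE^m$, and
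$c^\pm_\free\Omega_\bu=\Omega_\bu c^\pm_\bu$.
\end{lemma}

\begin{proof}
We use Cook's method. By \eqref{eq:short}, the $t$-derivatives of
$e^{-\ii t\cH_\bu}\cU(t,0)$ and of its inverse are $O(|t|^{-\delta})$ in
$B(\cE^{m+1},\cE^m)$, and $\delta>1$. Both families are uniformly bounded on
$\cE^m$, so they have mutually inverse strong limits $\omega_\bu$ and
$\omega_\bu^{-1}$. Since $c^\pm(A_\bu)$ commutes with $e^{-\ii t\cH_\bu}$, we
get $\omega_\bu^{-1}c^\pm(A_\bu)\omega_\bu=c^\pm_\bu$.

Next, $\cU_\free(0,t)=Z_\bu^{-1}e^{-\ii t\cH_\bu}Z_\bu$, and
$Z_\bu Z(t)^{-1}-1=(Z_\bu-Z(t))Z(t)^{-1}$ tends to $0$ in
$B(\cE^{m+1},\cE^m)$. So the limit $\Omega_\bu$ exists on $\cE^{m+1}$, then on
$\cE^m$ by density, and it equals $Z_\bu^{-1}\omega_\bu$. It remains to note
that $c^\pm_\free=Z_\bu^{-1}c^\pm(A_\bu)Z_\bu$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm2}}
Since $\gamma>\frac12$, $v\in\cY^m$ implies $\tilde v\in L^1(\rr;H^m)$. By
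Lemma \ref{lem:wave}, the limits in the theorem exist and are given by
\[
\varrho_\bu u=\Omega_\bu\tilde u_\bu,\qquad W_\bu^{-1}=\Omega_\bu Z(0).
\]
Thus $u\in\cX^m$ belongs to $\cX^m_\F$ exactly when
$c^-_\out\tilde u_\out=c^+_\inn\tilde u_\inn=0$. By Thm.~\ref{thm:model},
$P:\cX^m_\F\to\cY^m$ is bijective, with bounded inverse
\[
G_\F=(\chi^*)^{-1}\mu^{-1}G^L_\F\,\ell^2\mu\,\chi^*.
\]
The principal symbols of $L$ and of the pullback of $P$ differ by the positive
factor $\ell^2$. They have the same oriented bicharacteristics, so
$\WF'(G_\F)=\cC_\F$.

Finally,
\[
c^-_\free W_\out^{-1}+c^+_\free W_\inn^{-1}
=(\Omega_\out c^-_\out+\Omega_\inn c^+_\inn)Z(0).
\]
By Lemma \ref{lem:compl}, the projections $c^-_\out$ and $c^+_\inn$ have
complementary kernels. Hence $f\mapsto(c^-_\out f,c^+_\inn f)$ is an
isomorphism of $\cE^m$ onto $\Ran c^-_\out\times\Ran c^+_\inn$. The operators
$\Omega_\out$ and $\Omega_\inn$ map these two factors isomorphically onto
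$\Ran c^-_\free$ and $\Ran c^+_\free$, whose direct sum is $\cE^m$. So the
second operator in the theorem is invertible as well. \qed

\appendix
\section{}

\subsection{Proof of Lemma \ref{lem:energy}}\label{a1}
For $n\in\mathbb Z$ let
\[
E_n(t,f)=(f_0|B(t)^{n+1}f_0)+(f_1|B(t)^nf_1).
\]
This is equivalent to $\|f\|^2_{\cE^n}$, uniformly in $t$. Indeed
$B(t)^l:H^{s+2l}\to H^s$ is an isomorphism for $l\in\mathbb Z$, and
$(\varphi|B(t)\varphi)$ is equivalent to $\|\varphi\|^2_{H^1}$, with uniform
constants. For $f(t)=\cU(t,s)f$ with $f\in C_c^\infty$, we have
$\p_tf_0=\ii f_1$ and $\p_tf_1=\ii Af_0$. Therefore
\[
\frac d{dt}E_n(t,f(t))
=(f_0|\p_t(B^{n+1})f_0)+(f_1|\p_t(B^n)f_1)-2\beta\,\mathrm{Im}(B^nf_0|f_1).
\]
By (M) and the Leibniz rule, $\|\p_t(B^l)\|_{H^l\to H^{-l}}$ is integrable for
every $l\in\mathbb Z$. So $|\frac d{dt}E_n|\leq b_n(t)E_n$ with
$b_n\in L^1(\rr)$, and
\[
E_n(t,\cU(t,s)f)\leq e^{|\int_s^tb_n|}E_n(s,f).
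\]
This proves (1) for integer $m$, and interpolation gives all $m$. As
$t\to\infty_\bu$, we have $E_n(t,f)=(1+o(1))|f|^2_{n,\bu}$ uniformly in $f$.
So the bound in (2) holds for the norms $|\cdot|_{0,\bu}$ and
$|\cdot|_{-1,\bu}$. Interpolating between them proves (2). \qed

\subsection{Proof of Lemma \ref{lem:geo}}\label{a2}
Let $\zeta\in C_c^\infty(M)$ equal $1$ on the unit ball, and replace $\tilde t$
by $y^0+\zeta(y/\lambda)(\tilde t-y^0)$. Nothing changes for $|y|\leq\lambda$.
For $|y|\geq\lambda$ the new differential is $dy^0+O(\lambda^{-\epsilon})$ and
$g=\eta+O(\lambda^{-\delta})$. So for large $\lambda$ we still have a time
function. Subtracting the same large constant from $\tilde t$ and $y^0$ gives
$\tilde t^{-1}(0)=\{y^0=0\}$.

The field $\nu$ satisfies $\nu\tilde t=1$ and $\nu-\p_{y^0}\in S^{-\delta}$. In
particular it is complete, and $\chi$ is a diffeomorphism with
$\chi^{-1}(y)=(\tilde t(y),\phi_{-\tilde t(y)}(y))$. For $|\alpha|\geq1$,
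\[
|(\p^\alpha\nu)(\phi_s(y))|\leq C_\alpha\langle\tilde t(y)+s\rangle^{-1-\delta},
\]
which is integrable in $s$, uniformly in $y$. Differentiate
$\p_s\phi_s=\nu\circ\phi_s$ in $y$ and apply Gronwall's lemma, by induction on
the order. This shows that all derivatives of $(s,y)\mapsto\phi_s(y)$ of order
at least one are bounded. The same then holds for $\chi$ and $\chi^{-1}$.

Since $\nu$ is orthogonal to the level sets of $\tilde t$, we have
$\chi^*g=-\ell^2dt^2+h_t$, and $\chi^*g$ and its inverse are bounded with all
derivatives. Furthermore $\p_t\chi^*=\chi^*\mathcal L_\nu$, and the iterated
Lie derivatives $\mathcal L_\nu^jg$, $\mathcal L_\nu^jV$ belong to
$S^{-1-\delta}$ for $j\geq1$. As
$\langle t\rangle\leq C\langle\chi(t,x)\rangle$, this proves (1).

For large $|t|$, $\tilde t^{-1}(t)=\{y^0=t\}$, so $\chi(t,x)=(t,\chi_t(x))$.
The derivatives of $\chi_t^{\pm1}$ are uniformly bounded. Hence so are the
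pullbacks on $H^s$, by the chain rule, duality and interpolation. If
$\boldsymbol\nu\in S^{-\delta}$ denotes the spatial part of $\nu$, then
\[
\p_t\chi_t=\boldsymbol\nu(t,\chi_t),\qquad
\p_t\chi_t^*=\chi_t^*\circ(\boldsymbol\nu\cdot\nabla_{\mathbf y}).
\]
The first expression is $O(|t|^{-\delta})$ with all $x$-derivatives, and the
second is $O(|t|^{-\delta})$ in $B(H^{s+1},H^s)$. Since $\delta>1$, $\chi_t$
converges uniformly with all derivatives to a map $\chi_\bu$, and
$\chi_t^*\to\chi_\bu^*$. The maps $\chi_t^{-1}$ are uniformly Lipschitz, so they
converge too, and $\chi_\bu$ is a diffeomorphism with the same bounds. The
remaining limits follow from $\ell^2=-g(\nu,\nu)\circ\chi$,
$h_t=\chi_t^*(g|_{y^0=t})$ and (aM). \qed

\end{document}
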